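\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Ampc}{\mathrm{Amp}^{\mathrm{cyl}}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\wPhi}{\widetilde{\Phi}}

\begin{document}

\title{Polar cylinders on rational surfaces and roots of unity}
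\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth one-parameter family of polarized rational surfaces $(S_\lambda,H_\lambda)$ such that $S_\lambda$ contains an $H_\lambda$-polar cylinder if and only if $\lambda$ is a root of unity. In a second family, a polar cylinder exists if and only if the parameter is a non-negative integer. Hence the existence of a $\bG_a$-action on an affine cone is not a constructible condition, already for cones over smooth surfaces.
\end{abstract}

\maketitle

Unless otherwise stated, the ground field $\bk$ is algebraically closed of characteristic zero.

\section{Introduction}\label{1}

Let $V$ be a normal projective variety and let $H$ be an ample $\bQ$-divisor on $V$. An {\it $H$-polar cylinder} is an open subset $V\setminus\Supp(D)\simeq\bA^1_\bk\times Z$, where $D\sim_\bQ H$ is effective. Its {\it degree} is the $H$-degree of the closure of a general line $\bA^1_\bk\times\{z\}$. Polar cylinders are studied because of the following criterion:

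\begin{thm}[\cite{KPZ13}]\label{KPZ}
Let $H$ be an ample Cartier divisor on a normal projective variety $V$. The affine cone $\Spec\bigoplus_{i\ge0}H^0(V,iH)$ has a non-trivial $\bG_a$-action precisely when $V$ contains an $H$-polar cylinder.
\end{thm}

An affine variety without non-trivial $\bG_a$-actions is called {\it rigid}. The basic problem of the subject is to decide which cones are rigid. Equivalently, one wants to describe the set $\Ampc(V)$ of ample classes $H\in\Amp(V)$ that admit an $H$-polar cylinder (see \cite{CPPZ21}). For del Pezzo surfaces, the following is known:

\begin{thm}\label{known}
Let $S$ be a del Pezzo surface with at worst Du Val singularities.
\begin{enumerate}
\item {\rm (\cite{KPZ11,KPZ14,CPW16a,CPW16b})} Whether $-K_S\in\Ampc(S)$ depends only on the degree and the singularity type of $S$.
\item {\rm (\cite{CPW17,Saw23,Saw24,BV})} If $-K_S\in\Ampc(S)$, then $\Ampc(S)=\Amp(S)$.
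\item {\rm (\cite{CPW17})} If $S$ is a smooth cubic surface, then $\Ampc(S)=\Amp(S)\setminus\bQ_{>0}[-K_S]$.
\end{enumerate}
\end{thm}

Several works go beyond del Pezzo surfaces. Sawahara \cite[Theorem 4.1]{Saw23} constructs cylinders for all polarizations on a class of rational surfaces with a $\bP^1$-fibration, and Cheltsov \cite{Che21} gives a numerical obstruction on rational surfaces under a generality assumption. Special positions of curves also enter. On smooth del Pezzo surfaces of degree two, Jang, Kim and Perepechko \cite{JKP} obtain polar cylinders from two tangent $(-1)$-sections of a conic bundle, and they prove partial converses.

These results are phrased in terms of intersection numbers and configurations of negative curves. They suggest that, in a given family, cylindricity is decided by finitely many curves of bounded degree. Any criterion of this kind would give a positive answer to the following question:

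\begin{ques}\label{ques}
Let $(S_t,H_t)_{t\in T}$ be an algebraic family of smooth polarized surfaces. Is the set $\{t\in T\mid H_t\in\Ampc(S_t)\}$ constructible?
\end{ques}

Our main theorem shows that the answer is negative, and that cylindricity can be an arithmetic condition:

\begin{thm}\label{main}
There are open subsets $T_1,T_2\subseteq\bA^1_\bk$ and smooth projective families of rational surfaces over them, with relatively ample divisors, that have the following properties.
\begin{enumerate}
\item The first family $(S_\lambda,H_\lambda)_{\lambda\in T_1}$ is defined over $\bQ$, and $\bA^1_\bk\setminus T_1$ is a finite set of rational numbers. We have $H_\lambda\in\Ampc(S_\lambda)$ if and only if $\lambda$ is a root of unity. If $\lambda$ has order $N$, then every $H_\lambda$-polar cylinder has degree at least $N/2$.
\item The second family $(S_t,H_t)_{t\in T_2}$ is defined over $\bQ(\sqrt{-1})$, and $T_2$ contains all non-negative integers. We have $H_t\in\Ampc(S_t)$ if and only if $t$ is a non-negative integer.
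\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The following assertions hold.
\begin{enumerate}
\item There is a flat family of normal affine threefolds with one singular point, over an irreducible curve, in which both the rigid and the non-rigid members are Zariski dense.
\item The least degree of a polar cylinder on a smooth polarized rational surface is not bounded in terms of the Hilbert polynomial.
\item There is a smooth polarized rational surface over $\bQ$ that has no polar cylinder over $\mathbb{C}$, but whose reduction has one over $\overline{\mathbb{F}}_p$ for all but finitely many primes $p$.
\item No algorithm decides, for finitely many families of smooth polarized rational surfaces over a common base of finite type over $\bQ(\sqrt{-1})$, whether at some complex point of the base all of them have a polar cylinder.
\end{enumerate}
\end{cor}

\begin{rem}
The dimension in Theorem \ref{main} is minimal, since a smooth polarized curve has a polar cylinder exactly when it is rational. Our surfaces are not del Pezzo surfaces, and we do not settle Question \ref{ques} for del Pezzo surfaces of degree one or two. The Picard numbers of the two families are $3008$ and $3009$; the constants were chosen to keep the estimates short. Remark \ref{singular} gives a variant of Picard number $23$ with one quotient singularity.
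\end{rem}

\begin{rem}
Cylinders in families were studied by Dubouloz and Kishimoto \cite{DK19}. They show that, over an uncountable field, cylinders in the general closed fibers yield a relative cylinder after an \'etale base change. Theorem \ref{main} shows that, for polar cylinders, a Zariski dense set of closed fibers is not enough. Similar phenomena are known for the rationality of smooth fourfolds \cite{HPT18} and for first integrals of plane foliations \cite{Lin02}.
\end{rem}

The plan is as follows. Section \ref{2} collects standard facts on $\bP^1$-fibrations and cylinders. In Section \ref{3}, we define a blow-up $S$ of $\bP^1_\bk\times\bP^1_\bk$ and construct polar cylinders from sections that are highly tangent to a bisection $E$. Tangent sections are a familiar source of cylinders (see \cite{CPW17,JKP}). Here the sections solve a polynomial Pell equation, so their contact with $E$ is unbounded although $H$ is fixed. Section \ref{4} is the main part. There we show that the boundary of {\it every} $H$-polar cylinder contains such a section. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{5}.

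\begin{conventions}
An {\it $n$-curve} is a smooth rational curve with self-intersection number $n$. The centers of a sequence of blow-ups include the infinitely near ones. Such a center {\it lies on} a curve if it lies on its proper transform.
\end{conventions}

\begin{notation}
We write $(C\cdot C')$ for intersection numbers and $\equiv$ for numerical equivalence, which coincides with $\sim_\bQ$ on a smooth rational surface. For a curve $C$ and an effective divisor $D$, we write $C\subset D$ if $C\subseteq\Supp(D)$.
\end{notation}

\section{Preliminaries}\label{2}

Let $\Theta$ be a singular fiber of a $\bP^1$-fibration on a smooth projective surface. We use the following classical facts (see \cite{Miy01}). The support of $\Theta$ is a tree of smooth rational curves with simple normal crossings. A $(-1)$-curve in $\Theta$ meets at most two other components. Moreover, $\Theta$ contains either two $(-1)$-curves or a $(-1)$-curve of multiplicity at least two.

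Let $C$ be a component of $\Theta$. A {\it twig at $C$} is a chain of $(-2)$-curves in $\Theta$ that does not contain $C$ and meets no further component of $\Theta$ except $C$.

\begin{lem}\label{twig}
Let $\Gamma$ be a section of the fibration. Then there is at most one twig at $C$ that is disjoint from $\Gamma$.
\end{lem}
\begin{proof}
Suppose there are two. The component $C_0$ meeting $\Gamma$ has multiplicity one, so we can contract all the other components successively. The twigs are unchanged as long as $C$ is not contracted. Hence $C\ne C_0$. When $C$ is contracted, it is a $(-1)$-curve meeting both twigs and a third component, on the path to $C_0$. This is impossible.
\end{proof}

The next lemma is also standard; compare \cite[\S 2.1]{CPPZ21} and \cite[Lemmas 2.10 and 4.1]{JKP}.

\begin{lem}\label{pencil}
Let $U=S\setminus\Supp(D)\simeq\bA^1_\bk\times Z$ be an $H$-polar cylinder on a smooth projective rational surface. The pencil defined by $U\to Z$ has at most one base point $p$. Let $\pi:W\to S$ be its minimal resolution and let $\psi:W\to\bP^1_\bk$ be the resulting $\bP^1$-fibration. After shrinking $Z$, which preserves $H$-polarity, the boundary $W\setminus U$ is the union of a section $\Gamma$ and of full fibers of $\psi$. In particular, it is a tree with simple normal crossings. If $p$ exists, then $\pi(\Gamma)=p$.
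\end{lem}
\begin{proof}
A general fiber of $\psi$ has exactly one point outside $U$. So exactly one boundary component $\Gamma$ dominates $\bP^1_\bk$, and it is a section. Each base point produces such a component. Since $Z$ is a smooth affine rational curve, any finite subset of $Z$ is the zero set of a regular function $f$. Replacing $D$ by $D+\eta\,\mathrm{div}(f)$ with $0<\eta\ll1$ removes the corresponding lines from $U$. We remove those that lie in singular fibers of $\psi$.
\end{proof}

We shall construct cylinders by elementary transformations of chains, a method that goes back to Gizatullin \cite{Giz71}.

\begin{lem}\label{chain}
Let $D\sim_\bQ H$ be an effective divisor on a smooth projective rational surface $S$. Assume that $S\setminus\Supp(D)$ has a smooth completion whose boundary is a simple normal crossing chain $C_1+\dots+C_l$ of rational curves with $l\ge3$ and $(C_1)^2\le0\le(C_2)^2$. Then $S$ contains an $H$-polar cylinder.
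\end{lem}
\begin{proof}
By blowing up the intersection of $C_2$ with its right neighbor, we may assume $(C_2)^2=0$. Blow up this point once more and contract $C_2$. This raises $(C_1)^2$ by one, and the new second component is again a $0$-curve. So we may assume $(C_1)^2=0$. Then $|C_1|$ defines a $\bP^1$-fibration, $C_2$ is a section, and the other $C_i$ lie in fibers. Its restriction $S\setminus\Supp(D)\to\bA^1_\bk$ is a trivial $\bA^1$-bundle over some open set $\{f\neq0\}$. The divisor $D+\eta\,\mathrm{div}(f)$ with $0<\eta\ll1$ gives the required cylinder.
\end{proof}

\begin{lem}\label{branch}
Let $E$ and $L$ be smooth curves meeting transversally at a smooth point $p$ of a surface. Let $C$ be a branch at $p$ with intersection numbers $I$ with $E$ and $J$ with $L$, where $I\ge J$. Then the first $\lfloor I/J\rfloor$ infinitely near points of $C$, starting with $p$, lie on $E$ and have multiplicity $J$. Moreover, the $\delta$-invariant of $C$ is at least $(I-1)(J-1)/2$.
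\end{lem}
\begin{proof}
The multiplicity at $p$ is $J$, which contributes $J(J-1)/2$ to the $\delta$-invariant. This settles the case $I=J$. If $I>J$, blow up $p$. The proper transform of $C$ has intersection numbers $I-J$ with that of $E$ and $J$ with the exceptional curve. Both assertions follow by induction on $I+J$.
\end{proof}

\section{Construction of some polarized rational surfaces}\label{3}

\subsection{Notation on some curves}\label{3-1}
Let $X=\bP^1_\bk\times\bP^1_\bk$ with affine coordinates $(x,w)$. Let $F$ and $\Sigma$ be the classes of $\{x=\text{const}\}$ and $\{w=\text{const}\}$, and use the same letters for their pull-backs. From now on, the words {\it fiber}, {\it section}, {\it vertical} and {\it horizontal} refer to the projection $x$, unless another fibration is named. The curve
\[
E_X:=\{x=w^2\}\sim2\Sigma+F
\]
is a smooth bisection, parametrized by $e(u):=(u^2,u)$. It is tangent to the fibers $x=0,\infty$, and $K_X+E_X\sim-F$.

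Fix $m\in\{1,2\}$ and $\lambda,\alpha,\beta\in\bk$ with $\lambda\ne0,\pm1$ and $\alpha\ne0$. Put
\[
\ell(u):=\frac{1-u}{1+u},\qquad s_1:=1,\quad s_2:=\ell(\lambda),\quad s_3:=2,\qquad u_j:=j+2\quad(1\le j\le3000).
\]
Then $\ell(s_2)=\lambda$. We assume
\begin{equation}\label{general}
s_2\notin\{\pm2,\pm3,\dots,\pm3002\},
\end{equation}
so that the numbers $s_i^2$ and $u_j^2$ are non-zero and distinct. Along the fiber $x=s_i^2$ we use the formal coordinates $(u,\tau)$, where $u$ is the square root of $x$ with value $s_i$, and
\[
\tau:=\frac{w-u}{w+u}.
\]
The two branches of $E_X$ are $\tau=0$ and $\tau=\infty$. Let $S\to X$ be the blow-up of the following points:
\begin{itemize}
\item over $x=s_1^2$, the point $e(-s_1)$ and the point $q_1$ where $\tau=1$;
\item over $x=s_2^2$, the point $e(-s_2)$ and the first $m$ infinitely near points of the branch
\begin{equation}\label{germ}
\tau=\alpha+\alpha\beta\Big(\frac{\ell(u)}{\lambda}-1\Big),
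\end{equation}
starting with the point $q_2$ where $\tau=\alpha$;
\item over $x=s_3^2$, the point $e(s_3)$ and the infinitely near point in the direction $w=s_3$;
\item the points $e(u_j)$ for $1\le j\le3000$.
\end{itemize}
The parameter $\beta$ plays no role if $m=1$.

Let $E\subset S$ be the proper transform of $E_X$, so $(E)^2=-2999$. The fiber over $u_j^2$ is $N_j+N_j'$, where $N_j$ is exceptional, and $E$ meets both components. Put $m_1=m_3=1$ and $m_2=m$. The fiber over $s_i^2$ is a reduced chain
\[
\underset{-1}{G_i}\ \text{---}\ \underset{-2}{L_{i,1}}\ \text{---}\ \cdots\ \text{---}\ \underset{-2}{L_{i,m_i}}\ \text{---}\ \underset{-1}{A_i},
\]
and $E$ meets exactly $G_i$ and $L_{i,1}$. For $i=1,2$, the curve $G_i$ lies over $e(-s_i)$, and $L_{i,1}$ is the proper transform of the fiber. For $i=3$, the proper transform of the fiber is $G_3$. We put $L_i:=\sum_hL_{i,h}$. Note that $K_S+E+F$ is linearly equivalent to an effective divisor.

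\subsection{The polarization}\label{3-2}
Let $\xi_1,\dots,\xi_{3000}$ take each of the values $0.1$, $0.2$ and $0.3$ exactly $1000$ times. Put $l_{i,1}:=0.4$ if $m_i=1$, and $(l_{2,1},l_{2,2}):=(0.65,\,0.32)$ if $m=2$. With $r:=1199$ and $\delta:=1/20$, we set
\[
\Lambda:=\sum_{i,h}l_{i,h}L_{i,h}+\delta A_3+\sum_j\xi_jN_j,\qquad H:=rF+E+\Lambda .
\]

\begin{lem}\label{ample}
The $\bQ$-divisor $H$ is ample, and
\[
(H\cdot F)=2,\quad 0<(H\cdot E)<1,\quad (H\cdot N_j)=1-\xi_j,\quad (H\cdot N_j')=1+\xi_j.
\]
\end{lem}
\begin{proof}
We have $(H\cdot E)=2398-2999+600+\sum_il_{i,1}$, which is $0.2$ or $0.45$. The degrees of $H$ on $G_i,L_{i,1},\dots,A_i$ are $(1.4,\,0.2,\,0.4)$ if $i\le2$ and $m_i=1$, they are $(1.65,\,0.02,\,0.01,\,0.32)$ if $m_i=2$, and they are $(1.4,\,0.25,\,0.35)$ if $i=3$. The other formulas are clear. A horizontal curve other than $E$ has $H$-degree at least $r$. Since $H$ is effective, it is ample by Nakai's criterion.
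\end{proof}

Theorem \ref{main} will follow from the next statement:

\begin{thm}\label{precise}
For an odd integer $n>0$, consider the conditions
\begin{itemize}
\item[$(\mathrm{a}_n)$] $\alpha=\lambda^n$, and moreover $\beta=n$ if $m=2$;
\item[$(\mathrm{b}_n)$] $(-\lambda)^n=1$.
\end{itemize}
Then the following assertions hold.
\begin{enumerate}
\item If $(\mathrm{a}_n)$ holds for an odd $n>24000$, then $H\in\Ampc(S)$.
\item If $S$ contains an $H$-polar cylinder of degree $\kappa$, then $(\mathrm{a}_n)$ or $(\mathrm{b}_n)$ holds for an odd $n$ with $800\le n\le\kappa$.
\end{enumerate}
\end{thm}

\subsection{Construction of sections and cylinders}\label{3-3}
Let $f(u)=a(u^2)+u\,b(u^2)$ be a polynomial of degree $2c+1$ that is coprime to $f(-u)$. Then $a(x)+b(x)w=0$ defines a section of $X$ of class $\Sigma+cF$. It cuts out the zeros of $f$ on $E_X$, and its equation in the coordinates $(u,\tau)$ is $\tau=f(u)/f(-u)$.

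For $n$ odd and $i=1,2$, let $\sigma_{i,n}$ be the section given by $f=(u-s_i)^n$. In this case $(a,b)$ solves the Pell equation $a^2-xb^2=(s_i^2-x)^n$. The section $\sigma_{1,n}$ is $\tau=\ell(u)^n$, while $\sigma_{2,n}$ has $\tau=(-\lambda)^n$ at $u=s_1$. Comparing with \eqref{germ}, we obtain:
\begin{equation}\label{pell}
\begin{split}
(\mathrm{a}_n)&\iff\text{the proper transform of $\sigma_{1,n}$ meets $A_2$},\\
(\mathrm{b}_n)&\iff\text{the proper transform of $\sigma_{2,n}$ meets $A_1$}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{precise} (1)]
Let $C$ and $C'$ be the proper transforms on $S$ of the sections given by $(u-1)^n$ and $(u-1)^{n-1}(u+s_2)$. By $(\mathrm{a}_n)$,
\[
C\sim\Sigma+\tfrac{n-1}2F-\sum_h(h-1)L_{2,h}-mA_2,\qquad C'\sim\Sigma+\tfrac{n-1}2F-G_2 .
\]
Also $E\sim2\Sigma+F-G_1-G_2-L_3-A_3-\sum_jN_j$. Hence the divisor
\[
\Delta_0:=\frac{C+(2m+1)C'}{m+1}+L_1+A_1-E-L_3-A_3-\sum_jN_j-\sum_h\frac{m+1-h}{m+1}L_{2,h}
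\]
satisfies $\Delta_0\equiv\big(n-1-\frac m{m+1}\big)F$. Choose $\varepsilon$ with $\varepsilon\Delta_0\equiv rF$. Then $0<\varepsilon<\delta$ because $n>24000$. Therefore $D:=E+\Lambda+\varepsilon\Delta_0\sim_\bQ H$ is effective, and its support is
\[
C+C'+E+L_1+A_1+L_2+L_3+A_3+\sum_jN_j .
\]

Contract all the $N_j$, then $A_3$, and then $L_3$. The curves $C$, $C'$, $E$ and $L_1$ meet one another only at $e(1)$, where $(C\cdot E)=n$ and $(C'\cdot E)=(C\cdot C')=n-1$. Blow up $n$ times along $E$ at this point, and let $E_1,\dots,E_n$ be the exceptional curves. The boundary is now the chain
\[
\underset{-1}{A_1}\ \text{---}\ \underset{-3}{L_1}\ \text{---}\ \underset{-2}{E_1}\ \text{---}\ \cdots\ \text{---}\ \underset{-2}{E_{n-1}}\ \text{---}\ \underset{-1}{E_n}\ \text{---}\ E\ \text{---}\ L_2 ,
\]
together with the $(-1)$-curve $C'$ attached to $E_{n-1}$ and the $(-m-1)$-curve $C$ attached to $E_n$. Contract $C',E_{n-1},\dots,E_1,A_1,L_1$ in this order. What remains is the chain $C+E_n+E+L_2$, with $(C)^2=-m-1$ and $(E_n)^2=n-1$. Thus $H\in\Ampc(S)$ by Lemma \ref{chain}.
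\end{proof}

\section{Polar cylinders in the surfaces $S$}\label{4}

In this section, we prove Theorem \ref{precise} (2). Let $U=S\setminus\Supp(D)$ be an $H$-polar cylinder, and let $\pi$, $W$, $\psi$, $\Gamma$ and $p$ be as in Lemma \ref{pencil}. Let $\Phi\subset S$ be a general member of the pencil; it is nef. Proper transforms on $W$ are marked with a tilde. We have
\begin{equation}\label{basic}
(\wPhi)^2=0,\qquad(K_W\cdot\wPhi)=-2,\qquad(\wC\cdot\wPhi)=0\ \text{ if $C\subset D$ and $\wC\ne\Gamma$}.
\end{equation}
We put $d:=(\Phi\cdot F)$, and $d_C:=(C\cdot F)$ for a curve $C$.

In \S\S\ref{4-1} we show that $E\subset D$. In \S\S\ref{4-2} we locate the base point, and in \S\S\ref{4-3} we find one of the sections $\sigma_{i,n}$ in $D$.

\subsection{The boundary contains $E$}\label{4-1}

\begin{lem}\label{vertical}
We have $d\ge1$, and $\Gamma$ is vertical.
\end{lem}
\begin{proof}
If $d=0$, then the horizontal part of $D$ is $2\Gamma$, and $E\not\subset D$. One of $N_j,N_j'$ is disjoint from $\Gamma$ and has $H$-degree at least $0.7$, so the other has coefficient at least $0.7$ in $D$. Summing over $j$ contradicts $(H\cdot E)<1$. Thus $d\ge1$. If $\Gamma$ were horizontal, then $W=S$ and the coefficient of $\Gamma$ in $D$ would be $(H\cdot\Phi)\ge rd$. This contradicts $(D\cdot F)=2$.
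\end{proof}

We now apply Noether's classical reduction to the pencil. In each singular fiber of $x:W\to\bP^1_\bk$, some $(-1)$-curve has degree at most $d/2$ with respect to the nef curve $\wPhi$. We contract it and repeat with the image of $\wPhi$. This gives a morphism $W\to Y$ onto a Hirzebruch surface such that the image $\Phi_Y$ has multiplicity at most $d/2$ at every center.

\begin{lem}\label{noether}
Let $C$ and $C'$ be horizontal components of $D$, with images $C_Y$ and $C'_Y$ on $Y$. Then $(C_Y\cdot C_Y')\le8d_Cd_{C'}$ and $2p_a(C_Y)\le8d_C^2$.
\end{lem}
\begin{proof}
A divisor $M$ on $Y$ with $(M\cdot F)=a$ satisfies
\begin{equation}\label{ruled}
(M)^2=a(-K_Y\cdot M)-2a^2 .
\end{equation}
Let $\nu$ be the sum of the multiplicities of $\Phi_Y$ at the centers. By \eqref{basic}, we have $(-K_Y\cdot\Phi_Y)=\nu+2$, and $(\Phi_Y)^2$ is the sum of the squares of these multiplicities. So $d(\nu+2)-2d^2\le d\nu/2$, which gives $\nu\le4d$.

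The multiplicities of $C_Y$ are at most $d_C$. Hence $(\wC\cdot\wPhi)=0$ implies $(C_Y\cdot\Phi_Y)\le4d_Cd$. Put $b:=(\Phi_Y)^2/d^2\ge0$ and write $C_Y/d_C\equiv\Phi_Y/d+b_CF$. Then $b+b_C\le4$, and so
\[
(C_Y\cdot C'_Y)/d_Cd_{C'}=b+b_C+b_{C'}\le8 .
\]
Finally, \eqref{ruled} gives $2p_a(C_Y)=(d_C-1)\big((C_Y)^2/d_C-2\big)\le8d_C^2$.
\end{proof}

\begin{prop}\label{force}
The coefficient of $E$ in $D$ is $1-\varepsilon$ with $0\le\varepsilon<0.32$.
\end{prop}
\begin{proof}
Let $\sum_Cc_CC$ be the horizontal part of $D$, so that $\sum_Cc_Cd_C=2$. We discard the index $j$, if there is one, for which $\Gamma$ lies over $u_j^2$. For any other $j$, exactly one curve $\Theta_j\in\{N_j,N_j'\}$ is contracted on $Y$. The other one has $\Phi$-degree at least $d/2>0$, so it is not in $D$. Let $a_j\ge0$ be the coefficient of $\Theta_j$ in $D$, and put
\[
\mu_{C,j}:=(C\cdot\Theta_j),\qquad \mu_j:=\sum_Cc_C\mu_{C,j}.
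\]
Then
\begin{equation}\label{weight}
\mu_j-a_j=(H\cdot\Theta_j)=1\pm\xi_j\ge0.7 .
\end{equation}
Let $c_j\le\mu_j$ be the largest $c_C$ with $\mu_{C,j}>0$. The number $\mu_{C,j}$ is the multiplicity of $C_Y$ at the image of $\Theta_j$. By Lemma \ref{noether}, we get $\sum_j\mu_{C,j}\mu_{C',j}\le8d_Cd_{C'}$ for $C\ne C'$, and $\sum_j\mu_{C,j}(\mu_{C,j}-1)\le8d_C^2$. Hence
\[
0.7\sum_j(\mu_j-c_j)\le\sum_j\mu_j(\mu_j-c_j)\le\sum_j\Big(\mu_j^2-\sum_Cc_C^2\mu_{C,j}\Big)\le8\Big(\sum_Cc_Cd_C\Big)^2=32 .
\]

Suppose $E\not\subset D$. Then $\sum_ja_j\le(D\cdot E)<1$, and \eqref{weight} gives
\[
\sum_j|c_j-(H\cdot\Theta_j)|\le\frac{32}{0.7}+1<47 .
\]
Each value $\xi\in\{0.1,0.2,0.3\}$ occurs for at least $999$ indices, and $47/999<0.05$. So for each $\xi$, some $c_C$ differs from $1-\xi$ or from $1+\xi$ by less than $0.05$. The three components obtained in this way are distinct, and the sum of their coefficients exceeds $0.85+0.75+0.65>2$. This is a contradiction.

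Thus the horizontal part of $D$ is $(1-\varepsilon)E+R$, where $0\le\varepsilon<1$, $E\not\subset R$ and $(R\cdot F)=2\varepsilon$. Since $(E\cdot\Theta_j)=1$, Lemma \ref{noether} gives $\sum_j(R\cdot\Theta_j)\le32$. Hence $0.7\le\mu_j\le1-\varepsilon+32/2999$ for some $j$, and so $\varepsilon<0.32$.
\end{proof}

We keep the notation $R$ and $\varepsilon$ of this proof, and we write
\begin{equation}\label{Delta}
\Delta:=D-E-\Lambda=R-\varepsilon E+V\equiv rF
\end{equation}
with $V$ vertical. Let $v(\Theta)$ be the coefficient of a vertical curve $\Theta$ in $V$. Note that $v(\Theta)\le0$ if $\Theta\not\subset D$. Put $L_{i,m_i+1}:=A_i$, $v_{i,0}:=v(G_i)-\varepsilon$ and $v_{i,h}:=v(L_{i,h})$ for $h\ge1$. Intersecting \eqref{Delta} with $N_j$ and with $L_{i,h+1}+\dots+L_{i,m_i+1}$, we obtain:
\begin{align}
v(N_j)-v(N_j')&=(R\cdot N_j)-\varepsilon\in[-\varepsilon,\varepsilon],\label{relN}\\
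v_{i,h+1}-v_{i,h}&=(R\cdot L_{i,h+1}+\dots+L_{i,m_i+1})\in[0,2\varepsilon]\qquad(0\le h\le m_i).\label{relL}
\end{align}
Since $v(G_i)\ge0$, we get $v_{i,h}\ge-\varepsilon>-l_{i,h}$ for $1\le h\le m_i$. Therefore
\begin{equation}\label{forced}
E+L_1+L_2+L_3\subset D .
\end{equation}

\subsection{The base point}\label{4-2}
The boundary $W\setminus U$ is a tree, so $\Supp(D)$ contains no cycle. By \eqref{forced}, it follows that $G_i\not\subset D$, and hence $v_{i,0}=-\varepsilon$. Let $B\subset W$ be the preimage of the union of $E$ and all vertical components of $D$. It is connected by \eqref{forced}. Hence:
\begin{equation}\label{once}
\text{for each component $C$ of $R$, the curve $\wC$ meets $B$ at most once.}
\end{equation}
The curve $\wE$ lies in a fiber of $\psi$, and this fiber is contained in $W\setminus U$. Twigs at $\wE$ are taken in this fiber.

\begin{lem}\label{tips}
Assume that the base point $p$ exists and lies on $E\setminus L_i$. Assume also that $R$ meets no component of $D$ contained in $L_i+A_i$.
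\begin{enumerate}
\item If $i\le2$, then $A_i\not\subset D$ and $(R\cdot A_i)=\varepsilon/(m_i+1)$.
\item If $i=3$ and $A_3\subset D$, then $\varepsilon<\delta$.
\item If $A_i\not\subset D$, then $\widetilde L_i$ is a twig at $\wE$ disjoint from $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{relL}, we have $v(A_i)=-\varepsilon+(m_i+1)(R\cdot A_i)$. If $A_i\subset D$, then $v(A_i)=-\varepsilon$, so the coefficient of $A_i$ in $\Lambda$ is larger than $\varepsilon$. This proves (2). For $i\le2$, it shows that $A_i\not\subset D$ and $v(A_i)=0$, which gives (1). Assertion (3) holds because $G_i\not\subset D$ and $\pi(\Gamma)=p\notin L_i$.
\end{proof}

\begin{lem}\label{base}
The following assertions hold.
\begin{enumerate}
\item $D$ contains no full fiber, and all coefficients of $V$ are at most $5\varepsilon$.
\item The base point $p$ exists and lies on $E$. Moreover, $\varepsilon>0$ and $I:=(E\cdot\Phi)\ge(r/\varepsilon-7)d$.
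\item Every component of $R$ passes through $p$, has one branch there, and meets $E$ and the vertical components of $D$ nowhere else.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), a fiber contained in $D$ cannot form a cycle with $E$, so it is $x=0$ or $x=\infty$. Its point of tangency with $E$ must be $p$, because $W\setminus U$ has normal crossings. Every component of $R$ meets this fiber. By \eqref{once}, Lemma \ref{tips} applies to $i=1,2$ and gives two twigs at $\wE$. This contradicts Lemma \ref{twig}. Thus every fiber has a component with $v\le0$. The bound on $V$ now follows from \eqref{relN}, \eqref{relL} and $v_{i,0}=-\varepsilon$.

In (2), a vertical component of $D$ can meet $\Phi$ only if it lies in the fiber containing $\pi(\Gamma)$. Hence $(V\cdot\Phi)\le5\varepsilon d$ by (1). The sum of the multiplicities of $\Phi$ at the centers of $\pi$ is $(-K_S\cdot\Phi)-2$. This is at most $I+d$, because $K_S+E+F$ is effective. The multiplicities of $R$ are at most $2\varepsilon$, so \eqref{basic} gives $(R\cdot\Phi)\le2\varepsilon(I+d)$. Intersecting \eqref{Delta} with $\Phi$, we get
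\[
rd\le2\varepsilon(I+d)-\varepsilon I+5\varepsilon d=\varepsilon I+7\varepsilon d .
\]
Since $r>7$, both $\varepsilon$ and $I$ are positive. As $(\wE\cdot\wPhi)=0$, the pencil has a base point on $E$.

In (3), suppose that a component $C$ of $R$ misses $p$. Then $\pi$ is an isomorphism near $C$, and $\wC$ lies in a fiber of $\psi$. So $(C)^2\le0$, and $C$ meets each other component of $R$ at most once and transversally. Hence $(R\cdot C)\le2\varepsilon$. By (1) and \eqref{once}, we also have $(V\cdot C)\le5\varepsilon$. Then $r\le(\Delta\cdot C)\le7\varepsilon$, which is absurd. Thus $\wC$ meets $\pi^{-1}(p)\subset B$, and the rest follows from \eqref{once}.
\end{proof}

\begin{prop}\label{locate}
We have $\{p\}=E\cap L_{i,1}$ for some $i\in\{1,2\}$. Moreover, $\varepsilon<\delta$, the curves $A_3$ and $N_j$ are all contained in $D$, and $(R\cdot A_{i'})\ge\frac16(R\cdot F)>0$ for $i':=3-i$.
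\end{prop}
\begin{proof}
By Lemma \ref{base}, we can apply Lemma \ref{tips} to every index $i$ with $p\notin L_i$. By Lemma \ref{twig}, this cannot happen for both $i=1$ and $i=2$. So $p\in E\cap L_i$ for one of them. Then $\widetilde L_{i'}$ is a twig, and $(R\cdot A_{i'})\ge\varepsilon/3$. Since $\widetilde L_3$ cannot be a second twig, we get $A_3\subset D$ and $\varepsilon<\delta$. Finally, \eqref{relN} gives $v(N_j)\ge-\varepsilon>-\xi_j$, so $N_j\subset D$.
\end{proof}

\subsection{The boundary contains a section $\sigma_{i,n}$}\label{4-3}
Let $i$ and $i'$ be as in Proposition \ref{locate}. By Lemma \ref{base} (2),
\begin{equation}\label{deep}
I\ge(r/\delta-7)d\ge1000d .
\end{equation}
We now use the morphism $W\to X$. Let $\cP'$ be the set of its centers that lie on $E_X$, and let $\cP''$ be the set of the other centers. For a center $P$, let $\mathcal E_P$ be the total transform of its exceptional curve, and let $\nu_P$ be the multiplicity at $P$ of the image $\Phi_X$ of $\Phi$. We have
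\begin{equation}\label{canonical}
K_W+\wE\sim-F+\sum_{P\in\cP''}\mathcal E_P,\qquad\text{and hence}\qquad\sum_{P\in\cP''}\nu_P=d-2 .
\end{equation}
Put $J:=(L_{i,1}\cdot\Phi)\le d$. The curve $\Phi$ meets $E$ and $L_{i,1}$ only at $p$, where it has one branch. By Lemma \ref{branch} and \eqref{deep}, the first $1000$ centers $p=p_1,\dots,p_{1000}$ of $\pi$ belong to $\cP'$, and $\nu_P=J$ at each of them.

\begin{lem}\label{Phi}
We have $\nu_{q_{i'}}<d-J\le d/500$.
\end{lem}
\begin{proof}
By \eqref{ruled} and $-K_X\sim E_X+F$, we have $(\Phi_X)^2=d(E_X\cdot\Phi_X)-d^2$. By \eqref{basic}, we have $(\Phi_X)^2=\sum_P\nu_P^2$ and $(E_X\cdot\Phi_X)=\sum_{\cP'}\nu_P$. Therefore
\[
\sum_{P\in\cP'}\nu_P(d-\nu_P)=d^2+\sum_{P\in\cP''}\nu_P^2\le2d^2 .
\]
All terms on the left are non-negative. The centers of $\pi$ in $\cP'$ have $\nu_P\le J$, and the sum of these $\nu_P$ is $I$. Hence $(d-J)I\le2d^2$, and $d-J\le d/500$ by \eqref{deep}.

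The discrepancy of $\Gamma$ over $S$ is the sum of the $\nu_P$ over all centers of $\pi$. The orders of $E$ and $L_{i,1}$ along $\Gamma$ are $I$ and $J$. Since $(S,E+L_{i,1})$ is log canonical, this sum is at least $I+J-1$. So the centers of $\pi$ contribute at least $J-1$ to the second sum in \eqref{canonical}. As $q_{i'}\in\cP''$ is not a center of $\pi$, we get $\nu_{q_{i'}}\le d-J-1$.
\end{proof}

The next lemma says that the multiplicities of a component of $R$ are nearly proportional to those of $\Phi$.

\begin{lem}\label{equi}
Let $C$ be a component of $R$, and let $\mu_P$ be the multiplicity at $P$ of its image $C_X$. Put $\theta:=d_C/d$ and $y_P:=\mu_P-\theta\nu_P$. Then
\[
\sum_{P\in\cP'}y_P^2+\sum_{P\in\cP'',\ \mu_P\ge1}(y_P-1)^2\le d_C+2 .
\]
\end{lem}
\begin{proof}
Put $M:=\wC-\theta\wPhi$. Since $(M\cdot F)=0$, the class $M+\sum_Py_P\mathcal E_P$ is a multiple of $F$. So $(M)^2=-\sum_Py_P^2$, and $(K_W+\wE\cdot M)=\sum_{\cP''}y_P$ by \eqref{canonical}. On the other hand, $\wC$, $\wE$ and $\wPhi$ are pairwise disjoint, by \eqref{basic}, \eqref{once} and Lemma \ref{base} (3). Also $\wC$ is a smooth rational curve. Hence $(M)^2=(\wC)^2$ and $(K_W+\wE\cdot M)=-2-(\wC)^2+2\theta$. It follows that
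\[
\sum_{P\in\cP'}y_P^2+\sum_{P\in\cP''}(y_P^2-y_P)=2-2\theta .
\]
Adding $\sum_{\cP''}(\mu_P-y_P)=\theta(d-2)$, we obtain
\[
\sum_{P\in\cP'}y_P^2+\sum_{P\in\cP''}(y_P^2-2y_P+\mu_P)=d_C+2-4\theta .
\]
A term of the second sum is at least $(y_P-1)^2$ if $\mu_P\ge1$. It is non-negative if $\mu_P=0$, because then $y_P\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise} (2)]
By Proposition \ref{locate}, some component $C$ of $R$ satisfies $(C\cdot A_{i'})\ge d_C/6$. We apply Lemma \ref{equi} to $C$.

First, we bound $d_C$. At $P=q_{i'}$ we have $\mu_P\ge d_C/6>0$, so $y_P\ge d_C/6-d_C/500>d_C/7$ by Lemma \ref{Phi}. Thus $d_C/7<1+\sqrt{d_C+2}$, which implies $d_C<100$.

Next, consider the points $p_1,\dots,p_{1000}$. At each of them, $\mu_P\le d_C$ and $\theta\nu_P=d_CJ/d>d_C-1/5$. So $\mu_P\ne d_C$ implies $y_P^2>16/25$. By Lemma \ref{equi}, this happens at fewer than $160$ of these points. Since the multiplicities do not increase, we get $\mu_P=d_C$ at $p_1,\dots,p_{800}$. In particular,
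\[
n:=(C\cdot E)\ge800d_C,\qquad(C\cdot L_{i,1})=d_C,\qquad(C\cdot G_i)=0 .
\]

We claim that $d_C=1$. By Lemma \ref{base} (3) and Proposition \ref{locate}, the curve $C$ is disjoint from $L_3$, $A_3$ and all the $N_j$. Writing $C_X\sim d_C\Sigma+cF$, we therefore have
\[
d_C+2c=(C_X\cdot E_X)=n+(C\cdot G_{i'})\le n+d_C-1,
\]
where the inequality holds because $C$ meets $A_{i'}$. Hence
\[
2p_a(C_X)=2(d_C-1)(c-1)\le(d_C-1)(n-3).
\]
The morphism $S\to X$ is an isomorphism near $p$, and $C$ has one branch at $p$. So Lemma \ref{branch} gives $2p_a(C_X)\ge(d_C-1)(n-1)$. This proves the claim.

Thus $C$ is a section meeting $A_{i'}$. It follows that $(C\cdot G_{i'})=0$ and $n=2c+1$. The equation of $C_X$ restricts on $E_X$ to a polynomial in $u$ of degree at most $n$ with a zero of order $n$ at $s_i$. Hence $C_X=\sigma_{i,n}$, and $(\mathrm{a}_n)$ or $(\mathrm{b}_n)$ holds by \eqref{pell}.

Finally, $\wC$ and $\wE$ are disjoint, so at least $n$ centers of $\pi$ lie on $E$. Therefore $n\le I\le(H\cdot\Phi)=\kappa$.
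\end{proof}

\section{Proof of Theorem \ref{main}}\label{5}

The centers in \S\S\ref{3-1} depend algebraically on the parameters. So the surfaces $S$ form smooth projective families, on which $H$ is relatively ample by Lemma \ref{ample}. We take a fixed integral multiple of $H$ as the polarization. This does not change the polar cylinders and does not decrease their degrees.

\begin{proof}[Proof of Theorem \ref{main}]
In (1), take $m=1$ and $\alpha=\lambda$. Let $T_1$ be the set of all $\lambda\ne0,\pm1$ satisfying \eqref{general}. Its complement is a finite set of rational numbers. If $\lambda\in T_1$ is a root of unity of order $N$, then $(\mathrm{a}_n)$ holds for every $n\equiv1\pmod{2N}$. So a polar cylinder exists by Theorem \ref{precise} (1). Conversely, suppose that there is a polar cylinder of degree $\kappa$. By Theorem \ref{precise} (2), we have $\lambda^{n-1}=1$ or $\lambda^{2n}=1$ for some $n$ with $800\le n\le\kappa$. Hence $\lambda$ is a root of unity of order at most $2\kappa$.

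In (2), take $m=2$, $\lambda=\alpha=\sqrt{-1}$ and $\beta=4t+24001$. Put $T_2:=\bA^1_\bk\setminus\{-1,-2,\dots,-5800\}$. The condition $(\mathrm{b}_n)$ holds for no odd $n$. The condition $(\mathrm{a}_n)$ means that $t$ is an integer and $n=4t+24001$. For an integer $t\in T_2$, the inequalities $n\ge800$, $t\ge0$ and $n>24000$ are equivalent. So the assertion follows from Theorem \ref{precise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), replace the polarization of the first family by a large multiple, so that its positive multiples have no higher cohomology on any member. Then the affine cones form a flat family over $T_1$, and we apply Theorems \ref{KPZ} and \ref{main} (1).

Assertion (2) follows from the degree estimate in Theorem \ref{main} (1).

In (3), take $\lambda=2$ in the first family. There is no polar cylinder over $\mathbb C$. For large $p$, the construction has good reduction, and $2$ is a root of unity in $\overline{\mathbb F}_p$. The proofs of Lemma \ref{chain}, Lemma \ref{ample} and Theorem \ref{precise} (1) remain valid over $\overline{\mathbb F}_p$, so the reduction has a polar cylinder.

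In (4), let $f\in\mathbb Z[t_1,\dots,t_a]$. Pull back the second family to $\{f=0\}\subseteq T_2^a$ by each of the $a$ projections. All these families have a polar cylinder at some common point if and only if $f=0$ has a solution in non-negative integers. This is undecidable by the negative solution of Hilbert's tenth problem \cite{Mat93}.
\end{proof}

\begin{rem}\label{singular}
The large number of points $u_j$ is needed only to prove \eqref{forced}. After that, the argument uses the constants only through $r>7$, $\delta\le\xi_j$ and $r/\delta\ge1007$. Take $m=1$, $\alpha=\lambda$ and only $19$ points $u_j$, and put
\[
r=8,\quad\delta=\tfrac1{200},\quad l_{1,1}=l_{2,1}=\tfrac12,\quad l_{3,1}=\tfrac{1+\delta}2,\quad\xi_j=\tfrac{1-\delta}{38}.
\]
Then $H$ has degree zero on $E,L_1,L_2,L_3$ and positive degree on all other curves. These four curves contract to a quotient singularity on a surface of Picard number $23$, and $H$ descends to an ample class. A cylinder avoids the singular point, so \eqref{forced} is automatic. In particular $d\ge1$, and $\Gamma$ is vertical as in Lemma \ref{vertical}. Hence this surface, too, has a polar cylinder if and only if $\lambda$ is a root of unity.
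\end{rem}

\end{document}
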